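\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{subsubsection}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\swapnumbers
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QP}{\mathsf{Q}}
\newcommand{\RP}{\mathsf{R}}
\newcommand{\unit}{\mathsf{1}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}

\title[Homotopy invariance by a single lifting]{Homotopy invariance of algebras over props\\ by a single lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fresse's theorem that the action of a cofibrant prop can be transferred along a weak equivalence, in such a way that the new algebra is connected to the old one by weak equivalences of algebras. One lifting against an acyclic fibration produces both the action and the zigzag. No model structure on props is used, and the base category need not be cofibrantly generated. We also show that the printed statement needs a correction for operations without outputs. An independent appendix gives a short construction of the semi-model structure on props.
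\end{abstract}

\maketitle

\part*{Foreword}

A prop $\PP$ in a symmetric monoidal category $\C$ consists of objects $\PP(m,n)$ of operations with $m$ inputs and $n$ outputs. A $\PP$-algebra is an object $X$ on which these act as operations $X^{\otimes m}\to X^{\otimes n}$. The homotopy invariance problem asks whether such an action can be moved along a weak equivalence. It was solved by Boardman and Vogt~\cite{BV} in topology, by Kadeishvili~\cite{Kadeishvili} for $A_\infty$-algebras, and by Markl~\cite{Markl} for cofibrant dg-operads. Rezk~\cite{Rezk} and Berger and Moerdijk~\cite{BM} recast the operadic problem in model categories, by means of endomorphism operads of diagrams.

The general result for props is the first theorem of Fresse's paper~\cite{Fresse}. It concerns a cofibrant prop $\PP$ in a cofibrantly generated symmetric monoidal model category subject to two \emph{limit monoid axioms}, a $\PP$-algebra $(Y,\psi)$, and a weak equivalence $f:X\to Y$ between bifibrant (that is, cofibrant and fibrant) objects. It asserts that there are an action $\phi$ on $X$ and weak equivalences of $\PP$-algebras
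\begin{equation}\tag{$*$}
(X,\phi)\xrightarrow{\sim}\cdot\xleftarrow{\sim}\cdot\xrightarrow{\sim}(Y,\psi).
\end{equation}
The proof has three stages. The first, which takes most of the paper, constructs a semi-model structure on props. The second transfers the action up to a homotopy of prop morphisms. The third converts this homotopy into a zigzag, using two further endomorphism props and two further liftings.

The first stage can also be deduced from the theory of algebras over $\Sigma$-cofibrant colored operads (see~\cite{Spitzweck} and~\cite[Theorem A.8]{GRSO}), which rests on the same kind of analysis of pushouts. Johnson and Yau~\cite[Theorem 1.2]{JY} transfer actions of colored props forward along acyclic cofibrations and backward along acyclic fibrations, but these two moves do not cover a general $f$. Yalin~\cite{Yalin} makes the third stage functorial for dg-modules over a field.

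\part*{Introduction}

We replace the three stages by one observation. Join $X$ and $Y$ through the mapping cylinder, or the mapping path object, of $f$. \emph{The endomorphism prop of this diagram maps to $\End_Y$ by an acyclic fibration.} So $\psi$ lifts, by the definition of a cofibrant prop, and the lift is the desired zigzag.

We use two conditions on $\C$, for $n\geq0$.
\begin{itemize}
\item[$(F_n)$] If $X$ is bifibrant, then $X^{\otimes n}$ is fibrant.
\item[$(G_n)$] If $p:Z\to X$ and $q:Z\to Y$ are weak equivalences of bifibrant objects and $(p,q):Z\to X\times Y$ is a fibration, then $(p^{\otimes n},q^{\otimes n}):Z^{\otimes n}\to X^{\otimes n}\times Y^{\otimes n}$ is a fibration.
\end{itemize}

\begin{mainthm}\label{Transfer}
Let $\PP$ be a cofibrant prop in a symmetric monoidal model category $\C$. Let $(Y,\psi)$ be a $\PP$-algebra and $f:X\to Y$ a weak equivalence between bifibrant objects. Assume $(F_n)$ for all $n\geq0$, or only for $n\geq1$ if $\PP$ has non-empty outputs.
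\begin{enumerate}
\item If $\PP$ has non-empty inputs, then there are an action $\phi$ on $X$ and weak equivalences of $\PP$-algebras
$(X,\phi)\xrightarrow{\sim}(Z,\rho)\xleftarrow{\sim}(Y,\psi)$.
\item For any $\PP$, if $(G_n)$ holds for the same values of $n$, then there are an action $\phi$ on $X$ and weak equivalences of $\PP$-algebras
$(X,\phi)\xleftarrow{\sim}(Z,\rho)\xrightarrow{\sim}(Y,\psi)$.
\end{enumerate}
\end{mainthm}

Either conclusion gives $(*)$ after inserting an identity. The limit monoid axioms enter~\cite{Fresse} only through its Proposition~6.7, which asserts $(F_n)$ and $(G_n)$, among other things, for every $n$. Thus Theorem~\ref{Transfer}(2) is Fresse's theorem with its hypothesis in the form in which it is used, with a shorter zigzag, and without cofibrant generation.

We do not quote that proposition, because it is not correct as printed. Checking the conditions directly, we obtain:

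\begin{mainthm}\label{Cases}
The transfer $(*)$ exists for every cofibrant prop $\PP$ in the following cases.
\begin{enumerate}
\item $\C$ satisfies the limit monoid axioms, $\PP$ has non-empty inputs, and either the unit of $\C$ is fibrant or $\PP$ has non-empty outputs.
\item $\C$ satisfies the limit monoid axioms and is pointed, and $\PP$ has non-empty outputs.
\item $\C$ is cartesian (for instance spaces or simplicial sets), or is the category of simplicial modules or of nonnegatively graded dg-modules over a commutative ring.
\item $\C$ is the category of unbounded dg-modules over a commutative ring, and $\PP$ has non-empty inputs or non-empty outputs.
\end{enumerate}
\end{mainthm}

This covers every base category named in~\cite{Fresse}. It also gives the minimal model theorem of that paper. Indeed, if a nonnegatively graded dg-module $A$ and its homology are degreewise projective, then a linear choice of cycles is a weak equivalence $H_*(A)\to A$ of bifibrant objects, and~(3) applies.

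The proviso on the unit in~(1) and the proviso on $\PP$ in~(4) cannot be removed: without them the printed theorem is false (\S\S\ref{ExScalar}--\ref{ExUnit}). One case of the printed statement is neither proved nor refuted here. It is that of operations without inputs, in a category which satisfies the axioms but violates $(G_n)$ for some $n\geq2$. Such categories exist (\S\ref{ExWeights}), and they are neither pointed nor cartesian. The original proof does not apply to them either, since it uses $(G_n)$ in~\cite[Lemmas 8.2 and 8.3]{Fresse}.

The ingredients of our proof are known. The factorizations are those of Brown's lemma~\cite{Brown}. Endomorphism objects of diagrams come from~\cite{Rezk}. For $f=\id$, the pullback square which we use for the path object is in~\cite[Lemma 8.2]{Fresse}, where it serves to lift a homotopy. Muro~\cite[\S 3]{Muro} applies fact~(c) of \S\ref{Model} to the endomorphism operad of a single arrow. What we add is the acyclicity of the projection to one end, for an arbitrary $f$, and the cylinder version, which does without $(G_n)$.

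The semi-model structure~\cite[Theorem 4.9]{Fresse} is no longer needed for the transfer, but it is the other principal result of that paper, and we reprove it as well.

\begin{mainthm}\label{SemiModel}
Let $\C$ be a cofibrantly generated symmetric monoidal model category. The props with non-empty inputs form a cofibrantly generated semi-model category, with componentwise weak equivalences and fibrations. Its cofibrations with cofibrant source are componentwise cofibrations. The same holds for props with non-empty outputs.
\end{mainthm}

Here we filter a whole cell complex at once, by monomials in its cells. This avoids enveloping objects and equivariant cofibrations. Attaching cells in filtered algebras is an idea we take from Galatius, Kupers and Randal-Williams~\cite[\S 6]{GKRW}. In topological spaces, cell structures of the kind we obtain were observed by Turchin~\cite[\S 2]{Turchin}.

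\subsection*{Overall plan}
We fix conventions in \S\ref{Background} and prove Theorem~\ref{Transfer} in \S\ref{TransferSection}. Theorem~\ref{Cases} and the counterexamples are in \S\ref{Axioms}. The appendix proves Theorem~\ref{SemiModel} and is not used elsewhere.

\part*{Homotopy invariance of structures}

\section{Background}\label{Background}

This section collects the definitions and the textbook facts used in the proof.

\subsubsection{Symmetric monoidal model categories}\label{Model}
As in~\cite{Fresse}, $\C$ is a closed symmetric monoidal category with a model structure, the unit $\unit$ is cofibrant, and the pushout-product $i\mathbin{\square}j$ of two cofibrations is a cofibration, acyclic if $i$ or $j$ is. We write $0$ for the initial object, $*$ for the terminal object, and $\oplus$ for the coproduct. We use three facts; see~\cite[Lemmas 1.1.12 and 4.2.2]{Hovey} and~\cite[Proposition 13.1.2]{Hirschhorn}.
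\begin{itemize}
\item[(a)] Tensor powers preserve cofibrant objects, and the cofibrations and weak equivalences between them.
\item[(b)] If $A$ is cofibrant, then $\Hom(A,-)$ preserves fibrations, fibrant objects, and weak equivalences between fibrant objects. If $B$ is fibrant, then $\Hom(-,B)$ sends cofibrations to fibrations, and weak equivalences between cofibrant objects to weak equivalences.
\item[(c)] In any model category, the pullback along a fibration of a weak equivalence between fibrant objects is a weak equivalence.
\end{itemize}

\subsubsection{Props and their algebras}\label{Algebras}
A prop is a $\C$-enriched strict symmetric monoidal category whose monoid of objects is $(\mathbb{N},+)$. An action of $\PP$ on $X$ is a prop morphism $\PP\to\End_X$, where $\End_X(m,n)=\Hom(X^{\otimes m},X^{\otimes n})$.

Diagrams of a fixed shape form a $\C$-enriched symmetric monoidal category under the pointwise tensor product. So a diagram $D$ has an endomorphism prop too, namely
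\[
\End_D(m,n)=\int_k\Hom(D_k^{\otimes m},D_k^{\otimes n}).
\]
This is the subobject of $\prod_k\End_{D_k}(m,n)$ defined by commutation with the arrows of $D$. A morphism $\PP\to\End_D$ is therefore a family of actions on the $D_k$ for which the arrows of $D$ are morphisms of $\PP$-algebras.

\subsubsection{Cofibrant props}\label{Cofibrant}
A prop has \emph{non-empty inputs} if $\PP(0,0)=\unit$ and $\PP(0,n)=0$ for $n>0$. \emph{Non-empty outputs} are defined symmetrically. We call $\PP$ \emph{cofibrant} if morphisms out of $\PP$ lift through the prop morphisms which are acyclic fibrations in each biarity. As in~\cite{Fresse}, this may be understood among all props, among props with non-empty inputs, or among props with non-empty outputs.

Call a biarity $(m,n)$ \emph{omitted} if $m=0$ and $\PP$ has non-empty inputs, or if $n=0$ and $\PP$ has non-empty outputs. \emph{Omitted biarities can be ignored in lifting problems for $\PP$.} Indeed, given a prop $\QP$, replace its components in omitted biarities by those of $\PP$. The result $\overline{\QP}$ is a prop, because a horizontal or vertical product which lands in an omitted biarity has a factor $0$, or has both factors in biarity $(0,0)$. It has non-empty inputs, or outputs, whenever $\PP$ does. Finally, every morphism $\PP\to\QP$ factors uniquely through the natural morphism $\overline{\QP}\to\QP$.

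\section{Transfer of structures}\label{TransferSection}

Both parts of Theorem~\ref{Transfer} follow from one lemma.

\begin{lemm}\label{Key}
In a model category, let
\[
A\xrightarrow{\ a\ }A'\xleftarrow{\ u\ }M\xrightarrow{\ v\ }B'\xleftarrow{\ b\ }B
\]
be weak equivalences between fibrant objects, and let $E$ be the limit of this diagram. If $(u,v):M\to A'\times B'$ is a fibration, then $E\to B$ is an acyclic fibration.
\end{lemm}

\begin{proof}
We have a pullback square
\[
\xymatrix{E\ar[r]\ar[d] & M\ar[d]^{(u,v)}\\ A\times B\ar[r]_{a\times b} & A'\times B'.}
\]
Hence $E\to A\times B\to B$ is a composite of fibrations. By~(c), applied to each factor, $a\times b$ is a weak equivalence. By~(c) again, so is $E\to M$. The composites $E\to M\to B'$ and $E\to B\to B'$ agree, so $E\to B$ is a weak equivalence by two-out-of-three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Transfer}]
Write $X^n$ for $X^{\otimes n}$ and $[-,-]$ for $\Hom(-,-)$. In each case we construct a diagram $D$ of weak equivalences of the required shape, and we show that $\End_D(m,n)\to\End_Y(m,n)$ is an acyclic fibration when $(m,n)$ is not omitted. Then $\psi$ lifts to $\PP\to\End_D$ by \S\ref{Cofibrant}, and this lift makes $D$ a diagram of $\PP$-algebras by \S\ref{Algebras}.

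(1) Factor $(f,\id):X\oplus Y\to Y$ as a cofibration $(i,j):X\oplus Y\to Z$ followed by an acyclic fibration. Then $Z$ is bifibrant, and $i$ and $j$ are weak equivalences. For $D=\{X\to Z\leftarrow Y\}$, the object $\End_D(m,n)$ is the limit of
\[
[X^m,X^n]\xrightarrow{i_*}[X^m,Z^n]\xleftarrow{i^*}[Z^m,Z^n]\xrightarrow{j^*}[Y^m,Z^n]\xleftarrow{j_*}[Y^m,Y^n].
\]
These are weak equivalences between fibrant objects, by (a), (b) and $(F_n)$. The morphism $(i^*,j^*)$ is obtained by applying $[-,Z^n]$ to the composite
\[
X^m\oplus Y^m\longrightarrow(X\oplus Y)^m\longrightarrow Z^m.
\]
Since $m\geq1$, the first arrow is the inclusion of a summand with cofibrant complement. The second is a cofibration by~(a). So $(i^*,j^*)$ is a fibration, and Lemma~\ref{Key} applies.

(2) Factor $(\id,f):X\to X\times Y$ as an acyclic cofibration followed by a fibration $(p,q):Z\to X\times Y$. Then $Z$ is bifibrant, and $p$ and $q$ are weak equivalences. For $D=\{X\leftarrow Z\to Y\}$, the object $\End_D(m,n)$ is the limit of
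\[
[X^m,X^n]\xrightarrow{p^*}[Z^m,X^n]\xleftarrow{p_*}[Z^m,Z^n]\xrightarrow{q_*}[Z^m,Y^n]\xleftarrow{q^*}[Y^m,Y^n].
\]
These are again weak equivalences between fibrant objects. The morphism $(p_*,q_*)$ is obtained by applying $[Z^m,-]$ to the fibration $Z^n\to X^n\times Y^n$ of $(G_n)$. So it is a fibration, and Lemma~\ref{Key} applies.
\end{proof}

\section{The limit monoid axioms and particular base categories}\label{Axioms}

We now check the hypotheses of Theorem~\ref{Transfer}. Theorem~\ref{Cases} follows at once from the two propositions below. We then show why the printed statement has to be corrected.

\subsubsection{The axioms}
The limit monoid axioms~\cite[\S 6.6]{Fresse} are as follows.
\begin{itemize}
\item[(LM1)] The morphism $*\otimes*\to*$ is invertible.
\item[(LM2)] If $S\to A\times_BA'$ is a fibration and $Z$ is fibrant, then $S\otimes Z\to(A\otimes Z)\times_{B\otimes Z}(A'\otimes Z)$ is a fibration.
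\end{itemize}

\begin{prop}
These axioms imply $(F_n)$ for $n\geq1$. If $\C$ is pointed, they also imply $(G_n)$ for $n\geq1$.
\end{prop}

\begin{proof}
By (LM2) with $A=B=A'$, tensoring with a fibrant object preserves fibrations. If $X$ and $Z$ are fibrant, then $X\otimes Z\to*\otimes Z\to*\otimes*=*$ is thus a fibration. This gives $(F_n)$.

If $*=0$, then $*\otimes Z=*$. We prove $(G_{n+1})$ from $(G_n)$ by the factorization
\[
Z^{\otimes n}\otimes Z\to(X^{\otimes n}\otimes Z)\times(Y^{\otimes n}\otimes Z)\to(X^{\otimes n}\otimes X)\times(Y^{\otimes n}\otimes Y).
\]
The first arrow is a fibration by (LM2) with $B=*$. The second is the product of the fibrations $X^{\otimes n}\otimes p$ and $Y^{\otimes n}\otimes q$.
\end{proof}

\begin{prop}
The categories of Theorem~\ref{Cases}(3) satisfy $(F_n)$ and $(G_n)$ for all $n\geq0$. Unbounded dg-modules satisfy $(F_n)$ for $n\geq0$ and $(G_n)$ for $n\geq1$.
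\end{prop}

\begin{proof}
In the cartesian case $(p^{\otimes n},q^{\otimes n})$ is the $n$-th cartesian power of $(p,q)$, and products of fibrations are fibrations.

In the three categories of modules every object is fibrant. A morphism is a fibration exactly when its cokernel is constant (simplicial case), concentrated in degree $0$ (nonnegative case), or zero (unbounded case). The morphisms $p$ and $q$ of $(G_n)$ are acyclic fibrations, hence surjective. By right exactness of the tensor product,
\[
\operatorname{coker}(p^{\otimes n},q^{\otimes n})\cong X^{\otimes n}/p^{\otimes n}(\ker q^{\otimes n})\cong\bigl(X/p(\ker q)\bigr)^{\otimes n}\cong\operatorname{coker}(p,q)^{\otimes n}.
\]
The three conditions on cokernels pass to $n$-th tensor powers for $n\geq1$, and the unit satisfies the first two.
\end{proof}

\subsubsection{Counterexample: the condition $(G_0)$}\label{ExScalar}
Unbounded dg-modules over $\QQ$ satisfy the limit monoid axioms, and all props in them form a model category~\cite[Theorem 5.5]{Fresse}. Let $\Delta$ be the acyclic dg-module with basis $e,de$, where $e$ has degree $0$. The free prop $\PP$ on one copy of $\Delta$ in biarity $(0,1)$ and one in biarity $(1,0)$ is cofibrant. A $\PP$-algebra is a dg-module $V$ with an element $u\in V_0$ and a linear form $\eta$ on $V_0$. Every morphism of $\PP$-algebras preserves the number $\eta(u)$. Take $Y=\Delta$ with $\eta(u)=1$, and $X=0$. No zigzag of $\PP$-algebras joins $X$ to $Y$.

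\subsubsection{Counterexample: the condition $(F_0)$}\label{ExUnit}
Let $\C$ be the category of diagrams $V=(V_a\xleftarrow{r}V_c\to V_b)$ of unbounded dg-modules over $\QQ$, with the pointwise tensor product. Give it the Reedy model structure in which cofibrations and weak equivalences are pointwise. Then $V$ is fibrant when $V_c\to V_a\times V_b$ is onto, and the fibrations are the surjections with fibrant kernel. The tensor product is exact and preserves fibrant objects, so the limit monoid axioms hold. The unit is not fibrant.

Build a cofibrant prop $\PP$ with non-empty inputs in three steps. Freely adjoin $(\QQ\leftarrow0\to0)$ in biarity $(1,1)$, with generator $\theta$. Freely adjoin $(\Delta\leftarrow0\to0)$ in biarity $(1,0)$, with generator $\eta$. Finally, for $S$ a line in degree $-1$, attach the cofibration $(S\leftarrow0\to0)\to(S=S\to0)$ along the cycle $d(\eta\theta)$. A morphism $(S=S\to0)\otimes V\to\unit$ vanishes at $b$, hence at $c$. So a $\PP$-algebra is a diagram $V$ with a chain map $\theta:V_a\to V_a$ and a linear form $\eta$ on $(V_a)_0$, such that $\eta\theta r:V_c\to\QQ$ is a chain map. The property
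\[
H_*(\theta)=0\quad\text{and}\quad H_*(\eta\theta r)\neq0
\]
is invariant under weak equivalences of $\PP$-algebras.

Let $Y_b=0$, and let $Y_a=Y_c$ have basis $y,u,du$ in degrees $0,1,0$, with $r=\id$. Put $\theta(y)=du$ and $\eta(du)=1$, and let $\theta$ and $\eta$ vanish on the other basis elements. This algebra has the property. The subdiagram $X$ spanned by $y$ is bifibrant, as is $Y$, and $X\to Y$ is a weak equivalence. No action on $X$ has the property, because there $H_*(\theta)=0$ forces $\theta=0$.

\subsubsection{Remark: the axioms do not imply $(G_2)$}\label{ExWeights}
Consider sets whose points have weights in $\mathbb{N}\cup\{\infty\}$, and maps which do not increase weights. The categorical product takes the maximum of weights. Let $\otimes$ be the product of sets with the sum of weights. Declare all maps to be weak equivalences, the summand inclusions to be cofibrations, and the split epimorphisms to be fibrations. This is a cofibrantly generated symmetric monoidal model category. The unit is terminal, and $-\otimes Z$ preserves pullbacks and split epimorphisms, so the limit monoid axioms hold.

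Let $X=Y=\{0,1\}$, each point being its own weight, and let $Z=X\times Y$. The bijection $Z^{\otimes2}\to X^{\otimes2}\times Y^{\otimes2}$ lowers the weight of $((1,0),(0,1))$ from $2$ to $1$. Hence it is not a fibration.

\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{0}
\part*{Appendix: cell attachments in the category of props}

We prove Theorem~\ref{SemiModel}. All props now have non-empty inputs; the other case follows by passing to opposite props. A \emph{collection} is a family of objects $M(m,n)$, for $m\geq1$ and $n\geq0$, without group actions. We write $\vee$ for coproducts and pushouts of props.

\section{Free props and filtered objects}

\subsubsection{Free props and colimits}\label{Free}
This paragraph applies in any cocomplete symmetric monoidal category whose tensor product preserves colimits in each variable. The free prop on a collection $M$ is given by the classical formula
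\[
F(M)(m,n)=\colim_\Gamma\ \bigotimes_{v\in\Gamma}M(m_v,n_v)
\]
(see~\cite[\S 8]{MarklProps}). Here $\Gamma$ runs over the groupoid of finite directed graphs without directed cycles, with $m$ numbered inputs and $n$ numbered outputs. Each vertex $v$ has $m_v\geq1$ numbered incoming edges and $n_v$ numbered outgoing edges. Every edge and every vertex can be reached from an input, so the numberings leave $\Gamma$ no nontrivial automorphism (compare~\cite[Proposition B.5]{Fresse}). Hence \emph{the colimit is a sum of tensor products}, indexed by isomorphism classes of graphs.

In particular the monad $F$ preserves reflexive coequalizers and filtered colimits, so these colimits of props are computed componentwise. As for any such monad, $\colim_k\PP_k$ and $\PP\vee F(M)$ are the respective reflexive coequalizers of
\begin{equation}\label{Coeq}
F(\colim_kF\PP_k)\rightrightarrows F(\colim_k\PP_k)\qquad\text{and}\qquad F(F\PP\oplus M)\rightrightarrows F(\PP\oplus M),
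\end{equation}
where the inner colimits are formed in collections.

\subsubsection{Filtered objects}
Let $\WW$ be a well-ordered commutative monoid of \emph{weights}, with least element $0$, in which $\alpha<\beta$ implies $\alpha+\gamma<\beta+\gamma$. A \emph{filtered object} is a functor $A:\WW\to\C$. We use the Day tensor product
\[
(A\otimes B)(\alpha)=\colim_{\beta+\gamma\leq\alpha}A(\beta)\otimes B(\gamma).
\]
For $X\in\C$, let $X[\beta]$ be $0$ below $\beta$ and $X$ from $\beta$ on. Every filtered object is a colimit of such objects, and $X[\beta]\otimes Y[\gamma]=(X\otimes Y)[\beta+\gamma]$. The functor $\colim_\WW$ preserves colimits and tensor products. By \S\ref{Free} it preserves free props and colimits of props.

The \emph{jump} of $A$ at $\alpha$ is the arrow
\[
\partial_\alpha A:\colim_{\beta<\alpha}A(\beta)\longrightarrow A(\alpha).
\]
The functor $\partial_\alpha$, with values in the category of arrows, preserves colimits.

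\begin{lemm}\label{Leibniz}
The natural morphism of arrows
\[
\bigoplus_{\beta_1+\dots+\beta_r=\alpha}\partial_{\beta_1}A_1\mathbin{\square}\cdots\mathbin{\square}\partial_{\beta_r}A_r\longrightarrow\partial_\alpha(A_1\otimes\dots\otimes A_r)
\]
is a pushout square.
\end{lemm}

\begin{proof}
Both sides preserve colimits in each $A_k$, and colimits of pushout squares are pushout squares. So we may take $A_k=X_k[\gamma_k]$. Its jump is $0\to X_k$ at $\gamma_k$ and is invertible elsewhere. If $\alpha\neq\sum\gamma_k$, then both arrows are invertible. If $\alpha=\sum\gamma_k$, then both are $0\to X_1\otimes\dots\otimes X_r$, since every other summand has some $\beta_k<\gamma_k$.
\end{proof}

\section{The semi-model category of props}

Consider a transfinite sequence of props $\PP_s$, $s\leq\sigma+1$, which starts at $F(0)$, is continuous at limit ordinals, and satisfies
\[
\PP_{s+1}=\PP_s\vee_{F(K_s)}F(L_s).
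\]
Here $i_s:K_s\to L_s$ is a morphism of $\C$, placed in a single biarity. When the $i_s$ are cofibrations, we call the props $\PP_s$ \emph{cellular}.

\begin{prop}\label{Cells}
Each component of $\PP_\sigma\to\PP_{\sigma+1}$ is a transfinite composite of pushouts of sums of morphisms $i_{s_1}\mathbin{\square}\cdots\mathbin{\square}i_{s_r}$ in which some $s_k$ equals $\sigma$. In particular, if all the $i_s$ are cofibrations, then it is a cofibration, acyclic if $i_\sigma$ is.
\end{prop}

\begin{proof}
Let $\WW$ be the free commutative monoid on symbols
\[
\kappa_0<\lambda_0<\kappa_1<\lambda_1<\dots<\kappa_\sigma<\lambda_\sigma.
\]
Well-order it lexicographically, comparing the multiplicities of larger symbols first. Let $\Lambda_s$ be the submonoid generated by the $\lambda_t$ with $t<s$, and put $\Lambda=\Lambda_{\sigma+1}$. Note that $\beta+\gamma\in\Lambda$ implies $\beta,\gamma\in\Lambda$. Put $\tilde K_s=K_s[\kappa_s]$. Let $\tilde L_s$ agree with $\tilde K_s$ below $\lambda_s$ and be $L_s$ from $\lambda_s$ on. At weights in $\Lambda$, all jumps of $\tilde K_s$ and $\tilde L_s$ are invertible, apart from $\partial_{\lambda_s}\tilde L_s=i_s$.

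\smallskip
\emph{Step 1: filtering the props.} Say that a filtered object is \emph{supported on} a submonoid if its jumps outside that submonoid are invertible. This property is stable under colimits and, by Lemma~\ref{Leibniz}, under tensor products. Hence it is stable under $F$ and under colimits of props.

We construct filtered props $\tilde\PP_s$, supported on $\Lambda_s$, with $\colim_\WW\tilde\PP_s=\PP_s$. We start with $F(0)$ and take colimits at limit ordinals. Suppose $\tilde\PP_s$ is given. Every weight in $\Lambda_s$ is below $\kappa_s$, so $\tilde\PP_s$ is constant with value $\PP_s$ from $\kappa_s$ on. The attaching morphism therefore defines a morphism $\tilde K_s\to\tilde\PP_s$. Put
\[
\tilde\PP_{s+1}=\tilde\PP_s\vee_{F(\tilde K_s)}F(\tilde L_s)=\tilde\PP_s\vee_{F(\tilde\PP_s)}F(N),\qquad N=\tilde\PP_s\oplus_{\tilde K_s}\tilde L_s.
\]
The filtered collection $N$ agrees with $\tilde\PP_s$ below $\lambda_s$ and is constant from $\lambda_s$ on. So $N$, and with it $\tilde\PP_{s+1}$, is supported on $\Lambda_{s+1}$.

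\smallskip
\emph{Step 2: comparison with a free prop.} Call a morphism $A\to B$ of filtered objects \emph{neutral} if $\partial_\alpha A\to\partial_\alpha B$ is a pushout square for all $\alpha\in\Lambda$. Neutral morphisms are stable under composition and under colimits. They are stable under tensor products by Lemma~\ref{Leibniz}, because only weights in $\Lambda$ occur in its sum, and $\square$ preserves pushout squares in each variable. Hence $F$ preserves neutral morphisms.

We claim that $F(\bigoplus_s\tilde L_s)\to\tilde\PP_{\sigma+1}$ is neutral. It is the transfinite composite of the continuous sequence
\[
\RP_s=\tilde\PP_s\vee F\Bigl(\bigoplus_{t\geq s}\tilde L_t\Bigr),\qquad s\leq\sigma+1,
\]
so it suffices to treat $\RP_s\to\RP_{s+1}$. This morphism identifies the two maps from $\tilde K_s$ to $\RP_s$, through $\tilde\PP_s$ and through $\tilde L_s$. Thus $\RP_{s+1}$ is the coequalizer of a pair $\RP_s\vee F(\tilde K_s)\rightrightarrows\RP_s$ whose common section is the inclusion $\iota:\RP_s\to\RP_s\vee F(\tilde K_s)$. Every inclusion $A\to A\oplus\tilde K_s$ is neutral, so $\iota$ is neutral by the second formula of~\eqref{Coeq}. Now $(\iota,\id)$ maps the constant pair $\RP_s\rightrightarrows\RP_s$ to our pair, and induces $\RP_s\to\RP_{s+1}$ on componentwise coequalizers. This proves the claim.

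\smallskip
\emph{Step 3: reading off the jumps.} The jumps of $\tilde\PP_{\sigma+1}$ outside $\Lambda$ are invertible by Step~1. For $\alpha\in\Lambda$, Step~2, \S\ref{Free} and Lemma~\ref{Leibniz} show that $\partial_\alpha\tilde\PP_{\sigma+1}(m,n)$ is a pushout of
\[
\bigoplus_\Gamma\ \mathop{\square}_{v\in\Gamma}i_{s(v)}.
\]
The sum runs over graphs whose vertices are labeled by cells $s(v)$ of the matching biarity, with $\sum_v\lambda_{s(v)}=\alpha$. If $\alpha\geq\lambda_\sigma$, then some label is $\sigma$.

The values of a tensor product or a colimit below $\lambda_\sigma$ depend only on the values of its terms below $\lambda_\sigma$. Since $\tilde K_\sigma\to\tilde L_\sigma$ is invertible there, so is $\tilde\PP_\sigma\to\tilde\PP_{\sigma+1}$. Thus $\PP_\sigma=\colim_{\alpha<\lambda_\sigma}\tilde\PP_{\sigma+1}(\alpha)$, and $\PP_\sigma\to\PP_{\sigma+1}$ is the transfinite composite of the jumps at the weights $\alpha\geq\lambda_\sigma$.
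\end{proof}

\begin{proof}[Proof of Theorem~\ref{SemiModel}]
The rest is the usual small object argument (compare~\cite{Spitzweck} and~\cite[\S 3]{Fresse}). Cofibrations are defined by lifting against acyclic fibrations. The axioms which are not formal say that a morphism with cofibrant source has the two usual factorizations, and that an acyclic cofibration with cofibrant source lifts against fibrations.

Let $FI$ and $FJ$ be the images under $F$ of the generating cofibrations and generating acyclic cofibrations of $\C$, placed in all biarities. By adjunction, these sets detect acyclic fibrations and fibrations respectively. We may attach cells one at a time. So Proposition~\ref{Cells} shows that every cellular prop $\PP$ has the following property: \emph{relative $FI$-cell complexes with source $\PP$ are componentwise cofibrations, and relative $FJ$-cell complexes with source $\PP$ are componentwise acyclic cofibrations.}

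The domains of the generating (acyclic) cofibrations of $\C$ are small relative to all (acyclic) cofibrations~\cite[Proposition 2.1.16]{Hovey}, and transfinite composites of props are computed componentwise. Hence the small object argument applies to morphisms with cellular source. Applied to $F(0)\to\PP$, it shows that a cofibrant prop $\PP$ is a retract of a cellular prop $\QP$. A relative cell complex $\PP\to\PP'$ is then a retract of the relative cell complex $\QP\to\QP\vee_\PP\PP'$. So the property above, and with it the small object argument, extends to all cofibrant sources. This gives both factorizations.

By the retract argument, a cofibration with cofibrant source is a retract of a relative $FI$-cell complex, hence a componentwise cofibration. If it is acyclic, then it is a retract of a relative $FJ$-cell complex, hence it lifts against fibrations.
\end{proof}

\begin{thebibliography}{99}
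\bibitem{BM} C. Berger, I. Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. \textbf{78} (2003), 805--831.
\bibitem{BV} J. Boardman, R. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. \textbf{347}, Springer, 1973.
\bibitem{Brown} K. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.
\bibitem{Fresse} B. Fresse, \emph{Props in model categories and homotopy invariance of structures}, Georgian Math. J. \textbf{17} (2010), 79--160; arXiv:0812.2738.
\bibitem{GKRW} S. Galatius, A. Kupers, O. Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.
\bibitem{GRSO} J. Guti\'errez, O. R\"ondigs, M. Spitzweck, P. A. {\O}stv{\ae}r, \emph{Motivic slices and colored operads}, arXiv:1012.3301.
\bibitem{Hirschhorn} P. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. \textbf{99}, Amer. Math. Soc., 2003.
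\bibitem{Hovey} M. Hovey, \emph{Model categories}, Math. Surveys Monogr. \textbf{63}, Amer. Math. Soc., 1999.
\bibitem{JY} M. Johnson, D. Yau, \emph{On homotopy invariance for algebras over colored PROPs}, arXiv:0906.0015.
\bibitem{Kadeishvili} T. Kadeishvili, \emph{On the homology theory of fibre spaces}, Russian Math. Surveys \textbf{35} (1980), no.~3, 231--238.
\bibitem{Markl} M. Markl, \emph{Homotopy algebras are homotopy algebras}, Forum Math. \textbf{16} (2004), 129--160.
\bibitem{MarklProps} M. Markl, \emph{Operads and PROPs}, Handbook of Algebra \textbf{5}, Elsevier, 2008, 87--140.
\bibitem{Muro} F. Muro, \emph{Moduli spaces of algebras over non-symmetric operads}, arXiv:1112.5146.
\bibitem{Rezk} C. Rezk, \emph{Spaces of algebra structures and cohomology of operads}, PhD thesis, MIT, 1996.
\bibitem{Spitzweck} M. Spitzweck, \emph{Operads, algebras and modules in general model categories}, arXiv:math/0101102.
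\bibitem{Turchin} V. Turchin, \emph{Delooping totalization of a multiplicative operad}, arXiv:1012.5957.
\bibitem{Yalin} S. Yalin, \emph{Classifying spaces of algebras over a prop}, arXiv:1207.2964.
\end{thebibliography}

\end{document}
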